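\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
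\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hankel operators with prescribed kernel]{Singular values of Hankel operators with prescribed kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse spectral problem for Hankel operators whose kernel $\theta H^2$ is fixed in advance. We prove that the singular values can be prescribed freely if and only if the inner function $\theta$ is a Blaschke product, finite or infinite. The operator can always be chosen real if and only if, in addition, the zeros of $\theta$ are real. In particular, every real square matrix can be written as $UTV$, with $U$, $V$ orthogonal and $T$ a triangular Toeplitz matrix.
\end{abstract}

\maketitle
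\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:a}

\subsection{Hankel operators and their kernels}
Let $H^2$ be the Hardy space in the unit disc $\bbD$, and let $S$ be the multiplication by $z$. A bounded operator $\Gamma$ on $H^2$ is a \emph{Hankel operator} if
\[
\ip{\Gamma z^k,z^j}=\gamma_{j+k},\qquad j,k\geq0,
\]
for some sequence $\gamma$. Equivalently,
\begin{equation}
S^*\Gamma=\Gamma S.
\label{eq:a1}
\end{equation}
We call $\Gamma$ \emph{real} if all $\gamma_k$ are real, which is the same as $\Gamma=\Gamma^*$.

By \eqref{eq:a1} and Beurling's theorem, the kernel of $\Gamma$ is either trivial or equal to $\theta H^2$ for an inner function $\theta$. In the second case we write $K_\theta=H^2\ominus\theta H^2$. This space is finite-dimensional exactly when $\theta$ is a finite Blaschke product. The zeros of $\theta$ are then the poles of the rational function $\sum_k\gamma_kz^{-k-1}$.

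Our question is how far $\theta$ restricts the singular values of $\Gamma$. In the language of linear systems, we ask whether the poles and the Hankel singular values of a scalar system can be assigned independently.

\begin{example}\label{ex:1}
The kernel is $z^nH^2$ if and only if $\gamma_{n-1}\neq0$ and $\gamma_k=0$ for $k\geq n$. Reversing the order of the first $n$ rows turns $\Gamma|_{K_\theta}$ into a triangular Toeplitz matrix. Here the question is the inverse singular value problem for such matrices.
\end{example}

\begin{example}
Let $\theta$ be a Blaschke product with simple zeros $z_i$, and let $\gamma_k=\sum_ic_iz_i^k$, where $c_i\neq0$ and $\sum_i\abs{c_i}/(1-\abs{z_i})<\infty$. Then $\Ker\Gamma=\theta H^2$, and $\Gamma$ is a sum of rank one operators. If the zeros cluster, the summands are far from orthogonal, and their norms say little about the singular values of $\Gamma$.
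\end{example}

\subsection{Earlier work}
The description of the moduli $\abs{\Gamma}=(\Gamma^*\Gamma)^{1/2}$ of Hankel operators was posed as a problem by Khrushchev and Peller \cite{KP}. After the work of several authors, including Ober \cite{Ober}, it was completed by Treil; see also \cite[Chapter 12]{Peller}.

\begin{proposition}\cite{Treil}\label{prp:T}
A bounded non-negative operator in a separable infinite-dimensional Hilbert space is unitarily equivalent to the modulus of a Hankel operator if and only if it is non-invertible and its kernel is trivial or infinite-dimensional.
\end{proposition}

Self-adjoint Hankel operators were classified by Megretskii, Peller and Treil. We need only the following necessary condition.

\begin{proposition}\cite{MPT}\label{prp:MPT}
Let $\Gamma$ be a self-adjoint Hankel operator and let $\nu(\lambda)=\dim\Ker(\Gamma-\lambda)$. Then
\begin{equation}
\nu(\lambda)\leq\nu(-\lambda)+1\qquad\text{for all real $\lambda\neq0$.}
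\label{eq:a2}
\end{equation}
\end{proposition}

In these theorems, and in the parametrisation of compact Hankel operators by G\'erard and Grellier \cite{GG}, the function $\theta$ is an output of the construction. Relations between poles and Hankel singular values have been studied in model reduction, see e.g. \cite{ASZ}. For finite lists of singular values, the problem with a prescribed kernel is treated in the recent preprint \cite[Section 3.8.7]{HR}. We claim no novelty for the complex finite rank case, and include a short proof of it for completeness. Our concern is with operators of infinite rank and with real operators, where, to our knowledge, the problem has been open.

\subsection{Complex case}
Throughout, $\theta$ is a non-constant inner function.

\begin{definition*}
A list $(s_j)$ of positive numbers is \emph{admissible} for $\theta$ if its length is $\dim K_\theta$ and, when this length is infinite, $\sup_js_j<\infty$ and $\inf_js_j=0$. A Hankel operator $\Gamma$ with kernel $\theta H^2$ \emph{realises} the list if $K_\theta$ has an orthonormal basis $(e_j)$ with $\abs{\Gamma}e_j=s_je_j$.
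\end{definition*}

Repetitions are allowed. If $s_j$ decreases to zero, the definition says that $\Gamma$ is compact with singular values $s_j$. We now state the main result.

\begin{theorem}\label{thm:A}
The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\theta$ is a Blaschke product;
\item every admissible list is realised by a Hankel operator with kernel $\theta H^2$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (i)$\Rightarrow$(ii). The zeros need not be separated and may have any multiplicities, and the singular values are matched exactly. Thus, for compact operators with a non-trivial kernel, Proposition~\ref{prp:T} remains true when the kernel is an arbitrary given subspace of Blaschke type.

\subsection{Real case}
For real operators there is exactly one more obstruction.

\begin{theorem}\label{thm:B}
The following are equivalent:
\begin{enumerate}[\rm (i)]
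\item $\theta$ is a Blaschke product and all its zeros are real;
\item every admissible list is realised by a real Hankel operator with kernel $\theta H^2$.
\end{enumerate}
\end{theorem}

The case $\theta=z^n$ (where we also allow zero singular values, see Theorem~\ref{thm:d1}) gives a matrix factorisation.

\begin{corollary}\label{cor:T}
Any $n$ non-negative numbers are the singular values of a real upper triangular $n\times n$ Toeplitz matrix. Equivalently, every real $n\times n$ matrix is a product $UTV$, where $U$, $V$ are orthogonal and $T$ is real, upper triangular and Toeplitz.
\end{corollary}

The geometric mean decomposition \cite{JHL} provides, for an invertible matrix, such a product with $T$ triangular and constant on the main diagonal. In Corollary~\ref{cor:T} every diagonal is constant. This leaves $n$ parameters in $T$, the least possible number.

\begin{remark*}
Corollary~\ref{cor:T} is a multiplicative counterpart of Landau's theorem \cite{Landau} that a real symmetric Toeplitz matrix may have any real spectrum, and implies it. Indeed, let $T_\eps$ have singular values $1+\eps\lambda_j$ and positive diagonal. Smoothness of the Cholesky factorisation gives $T_\eps=I+O(\eps)$. If $X$ is a limit point of $(T_\eps-I)/\eps$ as $\eps\to0$, then the Toeplitz matrix $(X+X^{\mathsf T})/2$ has eigenvalues $\lambda_j$.
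\end{remark*}

\subsection{Signs of the eigenvalues}
For infinitely many simple real zeros we can also prescribe the signs.

\begin{theorem}\label{thm:C}
Let $\theta$ be an infinite Blaschke product with simple real zeros. Let $R$ be a bounded, injective, non-invertible self-adjoint operator with a countable orthonormal basis of eigenvectors. Then $R$ is unitarily equivalent to $\Gamma|_{K_\theta}$ for some real Hankel operator $\Gamma$ with kernel $\theta H^2$ if and only if $\nu(\lambda)=\dim\Ker(R-\lambda)$ satisfies \eqref{eq:a2}.
\end{theorem}

In particular, any sequence of distinct positive numbers tending to zero is the sequence of non-zero eigenvalues of a positive Hankel operator with this kernel.

We do not determine which lists occur when $\theta$ has a singular factor, and we do not consider moduli with continuous spectrum.

\subsection{Commutation relations and congruences}
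On $K_\theta$ the shift fails to be isometric by a rank one term. Together with \eqref{eq:a1}, this leads to the rank one Lyapunov equation \eqref{eq:e1}, which is the tool of \cite{Ober,MPT}. The same structure makes multiple singular values easy to detect. For a kernel of codimension $n$, a singular value $\abs{\lambda}$ has multiplicity at least $m$ as soon as a single congruence
\begin{equation}
fp\equiv\lambda p^*\pmod Q
\label{eq:a3}
\end{equation}
has a non-zero polynomial solution $p$ of degree at most $n-m$. Here $Q$ records the zeros of $\theta$, and $f$ is the symbol. This description of Schmidt subspaces is classical \cite{AAK}; see also \cite{GG}.

We use the fact that \eqref{eq:a3} remains meaningful, and can be solved non-degenerately, in two limiting situations: a zero of $Q$ lies on the unit circle, or a singular value vanishes. Perturbing away from them, we can add either a \emph{given} singular value together with a zero near the circle, or a \emph{given} zero together with a small singular value. Alternating the two steps exhausts both infinite lists.

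For finite lists neither step is available, and we use topological degree. In the real case we follow Landau \cite{Landau} in requiring an alternation property at every level of a flag of subspaces.

\subsection{The structure of the paper}
Section~\ref{sec:b} describes finite rank Hankel operators. Infinite Blaschke products are treated in Section~\ref{sec:c}, and finite ones in Sections~\ref{sec:d} (real case) and~\ref{sec:e} (complex case). The implications (ii)$\Rightarrow$(i) are proved in Section~\ref{sec:f}. Sections~\ref{sec:c}--\ref{sec:f} are independent of one another.

\section{Notation and preliminaries}\label{sec:b}

\subsection{Notation}
We denote by $m$ the normalised Lebesgue measure on the unit circle $\bbT$. The field $\bbF$ is $\bbC$ or $\bbR$. When $\bbF=\bbR$, all zeros are real and all spaces consist of functions with real Taylor coefficients.

Let $\cP_d$ be the space of polynomials over $\bbF$ of degree at most $d$, with $\cP_{d}=\{0\}$ for $d<0$. For $p\in\cP_d$ we put
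\[
p^*(z)=z^d\,\overline{p(1/\bar z)}.
\]
This operation depends on $d$, which will always be specified by the space to which $p$ is assigned. We have $(pq)^*=p^*q^*$ when the assigned degrees are added.

It is convenient to replace a Hankel operator $\Gamma$ by the anti-linear operator $G$, which is $\Gamma$ followed by conjugation of the Taylor coefficients. Then
\[
\ip{Gg,h}=\ip{Gh,g},\qquad G^2=\Gamma^*\Gamma,\qquad \Ker G=\Ker\Gamma.
\]
When $\bbF=\bbR$, there is no difference between $G$ and $\Gamma$.

\subsection{Finite Blaschke products}
For $z_1,\dots,z_n\in\bbD$, not necessarily distinct, put
\[
Q(z)=\prod_i(z-z_i),\qquad D(z)=\prod_i(1-\bar z_iz),\qquad B=Q/D.
\]
Then $K_B=\{p/D:p\in\cP_{n-1}\}$. Let $\cA_Q$ be the ring of polynomials over $\bbF$ modulo $Q$, identified with $\cP_{n-1}$ by taking remainders. For $f\in\cA_Q$ define operators on $K_B$ by
\[
T_f(p/D)=(fp\bmod Q)/D,\qquad C(p/D)=p^*/D,\qquad G_f=CT_f,
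\]
and extend $G_f$ by zero to $BH^2$.

The operator $T_f$ is the compression of multiplication by $f$ to $K_B$, and $\det T_f=\prod_if(z_i)$. The map $C$ is an anti-unitary involution, given on $\bbT$ by $Cg=\bar zB\bar g$. Hence
\begin{equation}
\ip{G_fg,h}=\int_\bbT\bar zB\,\overline{fgh}\,\dd m,\qquad g,h\in H^2.
\label{eq:b1}
\end{equation}
So $G_f$ is the anti-linear form of a Hankel operator. Its singular values on $K_B$ are those of $T_f$, and its kernel is $BH^2$ if they are all positive. For real $\lambda$ and $p\in\cP_{n-1}$,
\begin{equation}
G_f(p/D)=\lambda p/D\quad\Longleftrightarrow\quad fp\equiv\lambda p^*\pmod Q.
\label{eq:b2}
\end{equation}

\begin{lemma}\label{lma:b1}
Let $\lambda\in\bbR$, and let $0\neq p\in\cP_{n-k}$ satisfy \eqref{eq:a3}. Then
\begin{equation}
\boxed{G_f(pq/D)=\lambda\,pq^*/D,\qquad q\in\cP_{k-1}.}
\label{eq:b3}
\end{equation}
Hence $G_f^2=\lambda^2$ on the $k$-dimensional space $E=p\cP_{k-1}/D$. If $\bbF=\bbR$ and $\lambda\neq0$, then $G_f|_E$ has the eigenvalues $\lambda$ and $-\lambda$ with multiplicities $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$.
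\end{lemma}
\begin{proof}
We have $T_f(pq/D)=\lambda p^*q/D$; now apply $C$. For the last claim, split $\cP_{k-1}$ into the subspaces $q^*=q$ and $q^*=-q$.
\end{proof}

\section{Infinite Blaschke products}\label{sec:c}

In this section we prove Theorem~\ref{thm:C}, and the implications (i)$\Rightarrow$(ii) of Theorems~\ref{thm:A} and~\ref{thm:B} for infinite products.

\subsection{Configurations}
\begin{definition*}
Let $Q$ have degree $n$. A \emph{configuration} over $Q$ consists of $f\in\cA_Q$ and finitely many triples $(\lambda_a,m_a,p_a)$. Here $\lambda_a$ are non-zero real numbers with distinct moduli, $m_a\geq0$ are integers with sum $n$, and $0\neq p_a\in\cP_{n-m_a}$ satisfy
\[
F_a:=fp_a-\lambda_ap_a^*=0\quad\text{ in $\cA_Q$.}
\]
The configuration is \emph{non-degenerate} if the differential of the map
\[
(f,(p_a))\mapsto(F_a)\in\textstyle\prod_a\cA_Q,
\]
regarded as a map between real vector spaces, is onto.
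\end{definition*}

By Lemma~\ref{lma:b1} and a count of dimensions, $K_B$ is the orthogonal sum of the spaces $E_a=p_a\cP_{m_a-1}/D$. Thus the singular values of $T_f$ are $\abs{\lambda_a}$, with multiplicities exactly $m_a$. Moreover,
\begin{equation}
p_a(-1)\neq0.
\label{eq:c1}
\end{equation}
Otherwise $p_a/(1+z)\in\cP_{n-m_a-1}$ would solve the same congruence, and Lemma~\ref{lma:b1} would give multiplicity at least $m_a+1$.

Let $Q'=Q\cdot(z-z_0)$; primes will refer to objects over $Q'$. A configuration over $Q'$ is an \emph{$\eps$-extension} of a configuration over $Q$ if it contains the same numbers $\lambda_a$, with $m_a'\geq m_a$, and there is a linear map $J:K_B\to K_{B'}$ such that
\[
G_{f'}J=JG_f,\qquad\norm{Jg-g}\leq\eps\norm{g}.
\]
In the next two lemmas we are given $\eps>0$ and a non-degenerate configuration over $Q$ with all $m_a\geq1$.

\begin{lemma}\label{lma:c1}
Let $\lambda$ be either one of the $\lambda_a$, or a non-zero real number whose modulus differs from all $\abs{\lambda_a}$. For every $z_0\in\bbD\cap\bbF$ sufficiently close to $-1$, there is a non-degenerate $\eps$-extension over $Q'$ in which the multiplicity attached to $\lambda$ is raised by one.
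\end{lemma}

\begin{lemma}\label{lma:c2}
Let $z_0\in\bbD\cap\bbF$. For every sufficiently small $\sigma>0$, there is a non-degenerate $\eps$-extension over $Q'$ with one new triple $(\lambda,1,p)$, where $\abs{\lambda}=\sigma$. If $\bbF=\bbR$ and $Q(z_0)\neq0$, the sign of $\lambda$ can be prescribed.
\end{lemma}

We first deduce the theorems, and then prove the lemmas.

\subsection{The main argument}
Let $\theta$ be an infinite Blaschke product, with zeros $z_1,z_2,\dots$ listed with multiplicity, and let $(s_j)$ be admissible. A rotation of the disc replaces $\gamma_k$ by $e^{ik\varphi}\gamma_k$ and preserves the singular values. For $\varphi=\pi$ it also preserves reality and the eigenvalues. So we may assume that the zeros accumulate at $-1$.

Start with $Q_1=z-z_1$, $f=s_1$ and the triple $(s_1,1,1)$; this configuration is non-degenerate. Given the $k$-th configuration, we construct a non-degenerate $\eps_k$-extension of it, with $\eps_k=2^{-k-1}$.
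\begin{itemize}
\item
If $k$ is odd, take the first unused term $s_j$. Apply Lemma~\ref{lma:c1} with $\abs{\lambda}=s_j$ and with an unused zero close to $-1$.
\item
If $k$ is even, take the first unused zero. Apply Lemma~\ref{lma:c2} with $\sigma$ equal to a small term $s_j$, smaller than all terms used so far. Such a term exists because $\inf_js_j=0$.
\end{itemize}
Every zero and every term of the list is used exactly once.

Let $K_k$, $G_k$ and $J_k:K_k\to K_{k+1}$ be the resulting spaces and operators. The spaces $K_k$ increase, and their union is dense in $K_\theta$. The limits
\[
V_k=\lim_{l\to\infty}J_l\cdots J_k:K_k\to K_\theta
\]
exist and satisfy
\[
V_{k+1}J_k=V_k,\qquad\norm{V_kg-g}\leq\bigl(e^{2^{-k}}-1\bigr)\norm{g}.
\]
Thus each $V_k$ is injective, and the spaces $V_kK_k$ increase. Their union is dense in $K_\theta$, since $V_lg\to g$ as $l\to\infty$ for every $g\in K_k$.

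We have $\norm{G_l}\leq\sup_js_j$ and $G_lJ_{l-1}\cdots J_k=J_{l-1}\cdots J_kG_k$. It follows that $G_lV_kg\to V_kG_kg$ for $g\in K_k$. Also, all $G_l$ vanish on $\theta H^2$. Therefore $G_l$ converges strongly to an operator $G$, which is the anti-linear form of a Hankel operator $\Gamma$, vanishes on $\theta H^2$, and satisfies
\begin{equation}
GV_k=V_kG_k.
\label{eq:c2}
\end{equation}

Let $E_a^{(k)}$ be the space $E_a$ of the $k$-th configuration. By \eqref{eq:c2}, $G^2=\lambda_a^2$ on the increasing union $\bigcup_kV_kE_a^{(k)}$. The dimension of this union is the number of terms of the list equal to $\abs{\lambda_a}$. Together, these unions span a dense subspace of $K_\theta$. Hence $\Ker\Gamma=\theta H^2$ and $\Gamma$ realises $(s_j)$. If $\bbF=\bbR$, then $\Gamma$ is real. This proves (i)$\Rightarrow$(ii) in Theorems~\ref{thm:A} and~\ref{thm:B} for infinite products.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
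Necessity is Proposition~\ref{prp:MPT}. For sufficiency, run the construction with $\bbF=\bbR$ for the list of moduli of the eigenvalues of $R$. Since the zeros are simple, we may choose the sign of each $\lambda_a$ when it first appears. (At the first step take $f=\lambda_1=\pm s_1$.) Choose it so that $\nu(\lambda_a)\geq\nu(-\lambda_a)$, and put $M_a=\nu(\lambda_a)+\nu(-\lambda_a)$. By Lemma~\ref{lma:b1} and \eqref{eq:c2}, the eigenvalues $\lambda_a$ and $-\lambda_a$ of $\Gamma$ have multiplicities $\lceil M_a/2\rceil$ and $\lfloor M_a/2\rfloor$, both infinite if $M_a$ is. By \eqref{eq:a2}, these are $\nu(\lambda_a)$ and $\nu(-\lambda_a)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lma:c1} (a zero near the circle)}
\emph{Reduction to $\lambda=\lambda_b$.}
Suppose $\abs{\lambda}$ differs from all $\abs{\lambda_a}$. Consider the real-linear map
\[
\cP_n\to\cA_Q,\qquad p\mapsto fp-\lambda p^*.
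\]
It sends $(1+z)q$, $q\in\cP_{n-1}$, to $(1+z)(fq-\lambda q^*)$. By \eqref{eq:b2} it is injective on $(1+z)\cP_{n-1}$, and therefore onto. By a count of dimensions, its kernel contains some $p\neq0$. Adjoin the triple $(\lambda,0,p)$. Since $p$ enters only the new equation, the configuration remains non-degenerate. So in all cases we may assume that $\lambda=\lambda_b$ for an index $b$.

\emph{A solution with $z_0$ on the circle.}
Put $m_b'=m_b+1$ and $m_a'=m_a$ for $a\neq b$. Consider the unknowns $x=(f',(p_a'))$, where $f'\in\cP_n$ and $p_a'\in\cP_{n+1-m_a'}$. Let $\mathcal F(z_0,x)$ be the list of the remainders of $f'p_a'-\lambda_a(p_a')^*$ modulo $Q'$. This is a polynomial map in real coordinates, defined for all $z_0\in\bbF$.

For $\zeta\in\bbT\cap\bbF$ near $-1$, put
\[
\ell_\zeta(z)=c\,(1-\bar\zeta z)\in\cP_1,\qquad c=\sqrt{-\zeta},
\]
with $c=1$ at $\zeta=-1$. Then $\ell_\zeta^*=\ell_\zeta$. Define $x_\zeta$ by
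\[
p_a'=\ell_\zeta p_a\ \ (a\neq b),\qquad p_b'=p_b,\qquad
f'\equiv f\ (\mathrm{mod}\ Q),\qquad f'(\zeta)=\lambda_b\frac{p_b^*(\zeta)}{p_b(\zeta)}.
\]
By \eqref{eq:c1}, $x_\zeta$ is well defined and smooth in $\zeta$. We have $\mathcal F(\zeta,x_\zeta)=0$ and $\abs{f'(\zeta)}=\abs{\lambda_b}$.

\emph{The differential in $x$ at $(-1,x_{-1})$ is onto.}
An element of $\cA_{Q'}$ is determined by its class modulo $Q$ and its value at $-1$, and these can be chosen independently. First consider variations with
\[
\delta p_a'=(1+z)\,\delta p_a\ \ (a\neq b),\qquad\delta p_b'=\delta p_b,
\]
and with $\delta f'$ arbitrary. Modulo $Q$ they produce $(1+z)\,\delta F_a$ and $\delta F_b$, which are arbitrary by non-degeneracy. At $-1$, the components with $a\neq b$ vanish. The value of the $b$-th component at $-1$ can be adjusted freely through $\delta f'(-1)$, because $p_b(-1)\neq0$.

It remains to reach arbitrary values at $-1$ in the components $a\neq b$. A general variation $\delta p_a'$ produces the value
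\[
f'(-1)v\pm\lambda_a\bar v,\qquad v=\delta p_a'(-1),
\]
where the sign depends only on the degree. This is arbitrary, because $\abs{f'(-1)}\neq\abs{\lambda_a}$.

\emph{Moving $z_0$ into the disc.}
Fix a real subspace $Y$ of variations on which this differential is bijective. For $z_0$ near $-1$ put $\zeta=z_0/\abs{z_0}$. By the implicit function theorem, the equation $\mathcal F(z_0,x_\zeta+y)=0$ has a unique small solution $y=y(z_0)\in Y$, and it is smooth in $z_0$. By uniqueness, $y=0$ when $\abs{z_0}=1$. Hence
\[
y(z_0)=O(\eta),\qquad\eta=1-\abs{z_0}.
\]
For $z_0\in\bbD$ near $-1$ we obtain a configuration over $Q'$. It is non-degenerate, since surjectivity is an open condition.

Define $J$ on $K_B=\bigoplus_aE_a$ by
\[
J(p_aq/D)=p_a'q/D'\ \ (a\neq b),\qquad J(p_bq/D)=p_b'\ell_\zeta q/D'.
\]
By \eqref{eq:b3}, $G_{f'}J=JG_f$. In both cases the image of $p_aq/D$ has the form
\[
\frac{\ell_\zeta p_aq+O(\eta)}{D\cdot(1-\bar z_0z)},
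\]
where $O(\eta)$ is a polynomial of bounded degree with coefficients $O(\eta)$. Now $\norm{(1-\bar z_0z)^{-1}}\leq\eta^{-1/2}$, and so
\[
\frac{\ell_\zeta}{1-\bar z_0z}=c+O(\eta^{1/2})\quad\text{ in $H^2$.}
\]
Thus $Jg\to g$ as $z_0\to-1$ for every $g$ in the finite-dimensional space $K_B$. \qed

\subsection{Proof of Lemma~\ref{lma:c2} (a small singular value)}
\emph{The old equations.}
The polynomial $1-\bar z_0z$ is invertible modulo $Q'$. Define $\beta=(z-z_0)/(1-\bar z_0z)\in\cA_{Q'}$ and
\[
f_0=\beta f\in\cA_{Q'},\qquad p_{a,0}=(1-\bar z_0z)p_a\in\cP_{n+1-m_a}.
\]
Then $p_{a,0}^*=(z-z_0)p_a^*$, and so
\[
f_0p_{a,0}-\lambda_ap_{a,0}^*=(z-z_0)F_a=0\quad\text{ in $\cA_{Q'}$.}
\]
We claim that the differential of these equations is onto, even if we allow only variations $\delta f'$ that vanish at $z_0$. The variations $\delta f'=\beta\,\delta f$, $\delta p_a'=(1-\bar z_0z)\,\delta p_a$ produce $(z-z_0)\,\delta F_a$. These are arbitrary elements vanishing at $z_0$. Since $f_0(z_0)=0$, a general $\delta p_a'$ produces the value $-\lambda_a(\delta p_a')^*(z_0)$ at $z_0$, which is arbitrary. This proves the claim.

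By the implicit function theorem, there is a smooth curve $(f_t,(p_{a,t}))$ of solutions, for small real $t$, with $f_t(z_0)=t$. The differential of the old equations remains onto along it.

\emph{The new singular value.}
By Lemma~\ref{lma:b1}, the spaces $p_{a,t}\cP_{m_a-1}/D'$ are mutually orthogonal and invariant under $G_{f_t}$. Their orthogonal complement in $K_{B'}$ is an invariant line. Let $\sigma(t)$ be the corresponding singular value, and let $\kappa$ be the multiplicity of $z_0$ as a zero of $Q'$. Then
\[
\sigma(t)\prod_a\abs{\lambda_a}^{m_a}=\abs{\det T_{f_t}}=\abs{t}^\kappa\prod_{i:\,z_i\neq z_0}\abs{f_t(z_i)}.
\]
The last product is smooth and positive near $t=0$, because $T_f$ is invertible. Thus, on each side of $t=0$, the function $\sigma$ takes all small positive values and $\sigma'(t)\neq0$.

On each side we can choose a smooth vector $p_t/D'$ spanning the invariant line, such that
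\begin{equation}
f_tp_t-\lambda(t)p_t^*=0\ \text{ in $\cA_{Q'}$},\qquad\lambda(t)\in\bbR,\quad\abs{\lambda(t)}=\sigma(t).
\label{eq:c3}
\end{equation}
(For $\bbF=\bbC$, anti-linearity allows us to make the eigenvalue positive by adjusting the phase of $p_t$.) For small $t\neq0$ we have obtained a configuration over $Q'$. If $\bbF=\bbR$ and $\kappa=1$, then $\det T_{f_t}$ changes sign with $t$, while the other eigenvalues of $G_{f_t}$ stay fixed. In this case $\lambda(t)$ changes sign too.

\emph{Non-degeneracy.}
Fix a small $t\neq0$. The operator $G_{f_t}$ on $K_{B'}$ is symmetric for the real inner product $\Re\ip{\cdot,\cdot}$, and its real eigenspace for $\lambda(t)$ is $\bbR\,p_t/D'$. The map $\delta p\mapsto f_t\,\delta p-\lambda(t)\,\delta p^*$ represents $C(G_{f_t}-\lambda(t))$. So its range has real codimension one and does not contain $p_t^*$.

Now consider the variation given by the tangent vector to the curve. It produces zero in the old equations. By \eqref{eq:c3}, it produces $\lambda'(t)p_t^*\neq0$ in the new one. Hence the range of the full differential contains every vector supported in the new component. It also projects onto the old components, so the differential is onto.

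Finally, put $J(p_aq/D)=p_{a,t}q/D'$. Then $G_{f_t}J=JG_f$ by \eqref{eq:b3}, and $Jg\to g$ as $t\to0$. \qed

\section{Finite Blaschke products: real case}\label{sec:d}

In this section $\bbF=\bbR$. The following statement completes the proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:B}. For $Q=z^n$ the matrix of $T_f$ is lower triangular and Toeplitz, so transposition gives Corollary~\ref{cor:T}.

\begin{theorem}\label{thm:d1}
Let $z_1,\dots,z_n\in(-1,1)$ and $s_1\geq\dots\geq s_n\geq0$. There is a real $f$ such that the eigenvalues of $G_f$ on $K_B$ are $s_1,-s_2,s_3,\dots,(-1)^{n-1}s_n$.
\end{theorem}

\subsection{Alternating data}
It suffices to prove the theorem for a dense set of data $(z_i)$, $(s_j)$. Indeed, the identity $T_f(1/D)=f/D$ bounds $f\in\cP_{n-1}$ in terms of $s_1$, locally uniformly in $(z_i)$, and the matrix of $G_f$ in the basis $z^j/D$ is continuous in $f$ and $(z_i)$. So we assume that
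\[
z_1>z_2>\dots>z_n,\qquad z_i\neq0,
\]
and parametrise $f$ by $w=(w_i)\in\bbR^n$, where $w_i=f(z_i)$.

Let $B_k$ be the Blaschke product with zeros $z_1,\dots,z_k$. Let $T_k$ and $G_k$ be the operators $T_f$ and $G_f$ on $K_{B_k}$, and let $s_1^{(k)}\geq\dots\geq s_k^{(k)}$ be their singular values. The kernels $\kappa_i=(1-z_iz)^{-1}$, $i\leq k$, form a basis of $K_{B_k}$, and
\begin{equation}
T_k^*\kappa_i=w_i\kappa_i.
\label{eq:d1}
\end{equation}
In particular, $T_k^*$ is a restriction of $T_{k+1}^*$, and Cauchy's interlacing theorem gives
\begin{equation}
s_j^{(k+1)}\geq s_j^{(k)}\geq s_{j+1}^{(k+1)}.
\label{eq:d2}
\end{equation}
Evaluating \eqref{eq:b1} by residues, we find
\begin{equation}
G_k=\sum_{i\leq k}\frac{w_i}{B_k'(z_i)}\ip{\cdot,\kappa_i}\kappa_i,\qquad\sgn B_k'(z_i)=(-1)^{i-1},
\label{eq:d3}
\end{equation}
where in this section the prime denotes the derivative.

Let $\cR\subset\bbR^n$ be the open set of those $w$ for which, \emph{for every $k\leq n$}, the numbers $s_j^{(k)}$ are distinct and positive and the eigenvalues of $G_k$ are $(-1)^{j-1}s_j^{(k)}$. Put
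\[
\Phi(w)=(s_1^{(n)},\dots,s_n^{(n)}),\qquad\cW=\{s\in\bbR^n:s_1>\dots>s_n>0\}.
\]
The map $\Phi$ is Lipschitz. It is proper, since $\abs{w_i}\leq s_1^{(n)}$ by \eqref{eq:d1}. Thus the set
\[
Z=\cW\cap\Phi(\partial\cR)
\]
is closed in $\cW$, and the Brouwer degree $\deg(\Phi,\cR,s)$ is defined and locally constant for $s\in\cW\setminus Z$.

\begin{lemma}\label{lma:d2}
The set $Z$ has zero $(n-1)$-dimensional Hausdorff measure.
\end{lemma}

\begin{lemma}\label{lma:d3}
For small $\tau>0$, the point $s=(\tau,\tau^2,\dots,\tau^n)$ is not in $Z$, and $\deg(\Phi,\cR,s)=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:d1}]
By Lemma~\ref{lma:d2}, $\cW\setminus Z$ is dense in $\cW$. It is also connected. Indeed, take a segment with endpoints in $\cW\setminus Z$. The projection of $Z$ along this segment is a null set, so some arbitrarily small translates of the segment miss $Z$. (For $n=1$ the set $Z$ is empty.) By Lemma~\ref{lma:d3}, the degree equals one throughout $\cW\setminus Z$. Hence $\cW\setminus Z\subset\Phi(\cR)$.
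\end{proof}

\subsection{Proof of Lemma~\ref{lma:d2} (the boundary)}
The argument is modelled on the analysis of multiple eigenvalues of Toeplitz matrices in \cite{DG,Landau}. We say that $(\lambda,p)$ is of \emph{type} $(k,d)$ if $\lambda\neq0$, $0\neq p\in\cP_d$ and
\[
w_ip(z_i)=\lambda p^*(z_i),\qquad i\leq k.
\]
By \eqref{eq:b2}, pairs of type $(k,k-1)$ are the eigenpairs of $G_k$ with non-zero eigenvalue. Put $\rho_i=(z-z_i)(1-z_iz)\in\cP_2$, so that $\rho_i^*=\rho_i$. For $(\lambda,p)$ of type $(k,d)$ we have the following rules.
\begin{enumerate}[\rm (a)]
\item
If $k<n$, then $(\lambda,\rho_{k+1}p)$ is of type $(k+1,d+2)$.
\item
If $p(1)=0$, then $(-\lambda,p/(z-1))$ is of type $(k,d-1)$.
\item
If $p(z_i)=0$ for some $i\leq k$, then $p^*(z_i)=0$, and so $\rho_i$ divides $p$.
\item
If $d=k-1$ and $(-\lambda,q)$ is also of type $(k,k-1)$, then
\[
p^*q+pq^*=0,\qquad\text{and hence}\qquad p(1)q(1)=0.
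\]
\end{enumerate}
Only (d) needs a proof. The polynomial $p^*q+pq^*\in\cP_{2k-2}$ vanishes at $z_1,\dots,z_k$. It is invariant under $*$, so it also vanishes at $1/z_1,\dots,1/z_k$, and must be zero.

Let $\cE$ be the set of $w$ for which a pair of type $(k,k-3)$ exists for some $k\leq n$.

\emph{The set $\cE$ has codimension at least two.}
Given such a pair, let $I$ be the set of $i\leq k$ with $p(z_i)=0$. By (c), $p=p_0\prod_{i\in I}\rho_i$ with $p_0\in\cP_{k-3-2\abs{I}}$, and
\[
w_i=\lambda p_0^*(z_i)/p_0(z_i),\qquad i\leq k,\quad i\notin I.
\]
So $w$ is a smooth function of $\lambda$, of $p_0$ up to a scalar factor, and of the remaining $n-k+\abs{I}$ coordinates of $w$. This makes $n-2-\abs{I}$ parameters. Since $\Phi$ is Lipschitz, $\Phi(\cE)$ has zero $(n-1)$-dimensional measure. It remains to show that $Z\subset\Phi(\cE)$.

\emph{Boundary points over $\cW$ belong to $\cE$.}
Let $w\in\partial\cR$ and $\Phi(w)\in\cW$. Then all $w_i$ are non-zero, so all $G_l$ are invertible. By continuity, the eigenvalues of $G_l$ are $(-1)^{j-1}s_j^{(l)}$ for every $l$. Since $w\notin\cR$, there are $k$ and $j$ with
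\[
s_j^{(k)}=s_{j+1}^{(k)}=:\sigma.
\]
Take the largest such $k$; then $2\leq k<n$. By \eqref{eq:d2},
\[
s_j^{(k-1)}=\sigma=s_{j+1}^{(k+1)}.
\]

Both $\sigma$ and $-\sigma$ are eigenvalues of $G_k$. By (d) and (b), there is a pair $(\lambda,p)$ of type $(k,k-2)$ with $\abs{\lambda}=\sigma$. By (a), $\lambda$ is an eigenvalue of $G_{k+1}$. The singular values of $G_{k+1}$ are distinct, so $\lambda=(-1)^j\sigma$.

It follows that $-\lambda=(-1)^{j-1}s_j^{(k-1)}$ is an eigenvalue of $G_{k-1}$. Let $(-\lambda,q)$ be a corresponding pair of type $(k-1,k-2)$. The pair $(\lambda,p)$ is of this type too, so (d) gives $p^*q+pq^*=0$ and $p(1)q(1)=0$.

If $p(z_k)=0$, then by (c) the pair $(\lambda,p/\rho_k)$ is of type $(k-1,k-4)$, and $w\in\cE$. If $p(z_k)\neq0$, then evaluating $p^*q+pq^*=0$ at $z_k$ gives $w_kq(z_k)=-\lambda q^*(z_k)$. Now both $(\lambda,p)$ and $(-\lambda,q)$ are of type $(k,k-2)$, and one of $p$, $q$ vanishes at $1$. By (b), again $w\in\cE$. \qed

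\subsection{Proof of Lemma~\ref{lma:d3} (the degree)}
By \eqref{eq:d1}, $T_k^*$ is diagonalised by a matrix independent of $w$. So there is $c\geq1$, depending only on $(z_i)$, such that $s_j^{(k)}$ lies within a factor $c$ of the $j$-th largest of $\abs{w_1},\dots,\abs{w_k}$. In particular, every solution of $\Phi(w)=s$ has the form
\begin{equation}
w_i=\tau^{\pi(i)}y_i,\qquad(2c)^{-1}<\abs{y_i}<2c,
\label{eq:d4}
\end{equation}
for a permutation $\pi$.

Consider any $w$ of this form, with non-strict inequalities allowed. Fix $k$ and list $1,\dots,k$ as $i_1,\dots,i_k$ in the order of increasing $\pi$. The eigenvalues $\lambda_j$ of $G_k$, ordered by decreasing modulus, satisfy $\lambda_{j+1}/\lambda_j=O(\tau)$. So their $j$-th elementary symmetric function is $\lambda_1\cdots\lambda_j(1+O(\tau))$. By \eqref{eq:d3}, it also equals
\[
\sum_{I\subset\{1,\dots,k\},\ \abs{I}=j}g_I\prod_{i\in I}\frac{w_i}{B_k'(z_i)},
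\]
where $g_I>0$ is the Gram determinant of $(\kappa_i)_{i\in I}$. The term $I_j=\{i_1,\dots,i_j\}$ dominates. With $g_\varnothing=1$ we obtain, uniformly in $y$,
\begin{equation}
\lambda_j=\frac{g_{I_j}}{g_{I_{j-1}}}\,\frac{w_{i_j}}{B_k'(z_{i_j})}\,(1+O(\tau)),\qquad
\sgn\lambda_j=(-1)^{i_j-1}\sgn w_{i_j}.
\label{eq:d5}
\end{equation}
For small $\tau$, at every level the eigenvalues are non-zero and have distinct moduli. Hence $w\notin\partial\cR$, and so $s\notin Z$.

We claim that $w\in\cR$ if and only if $\pi$ is the identity and all $y_i>0$. The ``if'' part is clear from \eqref{eq:d5}. Conversely, let $w\in\cR$. Level one gives $y_1>0$. Suppose that $\pi(1)<\dots<\pi(k-1)$ and $y_1,\dots,y_{k-1}>0$. If $\pi(k)<\pi(k-1)$, then at level $k$ we have $i_k=k-1$, and $\lambda_k$ has the wrong sign. So $\pi(k)>\pi(k-1)$, and \eqref{eq:d5} gives $y_k>0$. The claim follows by induction.

Thus the degree can be computed on the box $w_i=\tau^iy_i$, $y\in((2c)^{-1},2c)^n$. By \eqref{eq:d5}, as $\tau\to0$ the map $y\mapsto(\tau^{-j}\Phi_j(w))_j$ converges uniformly on the closed box to $y\mapsto(c_jy_j)_j$, with constants $c_j\in[c^{-1},c]$. The latter map has degree one at the point $(1,\dots,1)$. \qed

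\section{Finite Blaschke products: complex case}\label{sec:e}

Here we complete the proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:A}; compare \cite[Section~3.8.7]{HR}. We combine balanced realisations \cite{Ober,MPT} with a degree argument of the kind used for the additive inverse eigenvalue problem \cite{Alexander}.

Let $B$ have zeros $z_1,\dots,z_n$. The Hankel operators vanishing on $BH^2$ form a finite-dimensional space. By compactness, we may therefore assume that $s_1,\dots,s_n$ are distinct. Put $\Sigma=\diag(s_j)$, and let $\bbC_-$ be the open left half-plane.

\subsection{The Lyapunov equation}
\begin{lemma}\label{lma:e1}
For every monic polynomial $\chi$ of degree $n$ with zeros in $\bbC_-$, there are a complex matrix $A=A^{\mathsf T}$ with characteristic polynomial $\chi$ and a vector $b\in\bbR^n$ such that
\begin{equation}
\boxed{A\Sigma+\Sigma A^*=-bb^{\mathsf T}.}
\label{eq:e1}
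\end{equation}
\end{lemma}
\begin{proof}
For $a\in\bbC_-^n$ and $t\in[0,1]$, put $b_j=(-2s_j\Re a_j)^{1/2}$ and
\[
X=\Bigl(\frac{b_jb_k}{s_j+s_k}\Bigr)_{j,k},\qquad
A_t=i\diag(\Im a_j)-tX-(1-t)\diag(X_{jj}).
\]
Then $A_0=\diag(a_j)$, and $A_1$ is symmetric and satisfies \eqref{eq:e1}. The Cauchy matrix $X$ is positive definite, so the spectrum of $A_t$ lies in $\bbC_-$. Taking the characteristic polynomial of $A_t$ defines a homotopy $\Psi_t$ from $\bbC_-^n$ to the connected open set of monic polynomials with zeros in $\bbC_-$.

This homotopy is proper. Indeed, suppose $\Psi_t(a)$ stays in a compact set. The trace of $A_t$ bounds $\Re a$, and hence $X$. Gershgorin's theorem then bounds $\Im a$. If $\Re a_j\to0$ along a sequence, the off-diagonal entries in the $j$-th row tend to zero. A limit matrix would then have an imaginary eigenvalue, which is impossible.

The map $\Psi_0(a)=\prod_j(z-a_j)$ is holomorphic and has degree $n!$. Hence $\Psi_1$ has non-zero degree and is onto.
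\end{proof}

\subsection{Completing the proof}
Apply the lemma with the zeros $(z_i-1)/(z_i+1)$, and put
\[
M=(I+A)(I-A)^{-1},\qquad v=\sqrt2\,(I-A)^{-1}b.
\]
Then $M=M^{\mathsf T}$ has the eigenvalues $z_i$, and \eqref{eq:e1} becomes $\Sigma-M\Sigma M^*=vv^*$. Define $L:H^2\to\bbC^n$ by $Lg=g(M)v$, and let $L^{\mathsf T}$ be its transpose in the standard bases. We have
\[
LL^*=\sum_{k\geq0}M^kvv^*(M^*)^k=\Sigma,\qquad(L^{\mathsf T})^*L^{\mathsf T}=\overline\Sigma=\Sigma.
\]
The operator $\Gamma=L^{\mathsf T}L$ has the Hankel matrix $(v^{\mathsf T}M^{j+k}v)$. The non-zero eigenvalues of $\Gamma^*\Gamma=L^*\Sigma L$ are those of $\Sigma LL^*=\Sigma^2$. Finally, $L$ is onto, so $v$ is cyclic for $M$. Therefore
\[
\Ker\Gamma=\Ker L=\{g:g(M)=0\}=BH^2.
\]
Thus $\Gamma$ realises $(s_j)$. \qed

\section{The two obstructions}\label{sec:f}

The two propositions below give the implications (ii)$\Rightarrow$(i) in Theorems~\ref{thm:A} and~\ref{thm:B}.

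\subsection{Singular factors}
\begin{proposition}
Let $\Gamma$ be a compact Hankel operator with kernel $\theta H^2$, whose singular values $s_1\geq s_2\geq\cdots$ satisfy $s_n\leq e^{-n^2}$ for all $n$. Then $\theta$ is a Blaschke product.
\end{proposition}
\begin{proof}
We use a telescoping argument familiar from Gonchar's work on rapid rational approximation \cite{Gonchar}. By Nehari's theorem, $\gamma_k=\widehat\psi(-k-1)$ for some $\psi\in L^\infty(\bbT)$. The condition on the kernel means that $\psi=f/\theta$, where $f\in H^\infty$ has no non-constant inner divisor in common with $\theta$. This formula extends $\psi$ to a meromorphic function in $\bbD$.

By the Adamyan--Arov--Krein theorem \cite{AAK}, \cite[Chapter 4]{Peller}, for each $n\geq0$ there is $\psi_n=h_n/b_n$, with $h_n\in H^\infty$ and $b_n$ a Blaschke product of degree at most $n$, such that $\norm{\psi-\psi_n}_{L^\infty}=s_{n+1}$. The maximum principle gives, in $\bbD$,
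\begin{equation}
\abs{\psi-\psi_n}\leq\frac{s_{n+1}}{\abs{\theta b_n}},\qquad
\abs{\psi_n-\psi_{n-1}}\leq\frac{2s_n}{\abs{b_nb_{n-1}}}.
\label{eq:f1}
\end{equation}
Put
\[
U_n=\Bigl(\log\frac1{\abs{b_nb_{n-1}}}-\frac{n^2}2\Bigr)_+,\qquad U=\sum_{n\geq1}U_n.
\]
Then $s_n/\abs{b_nb_{n-1}}\leq e^{-n^2/2}e^U$. By \eqref{eq:f1}, at every point where $U<\infty$ and $\theta\neq0$, we have $\psi_n\to\psi$ and
\begin{equation}
\log\abs{\psi}\leq\mathrm{const}+U.
\label{eq:f2}
\end{equation}

The product $b_nb_{n-1}$ has at most $2n$ Blaschke factors $\beta$. Using $(\log x-t)_+\leq2e^{-t/2}x^{1/2}$, we find
\[
U_n\leq\sum_\beta\Bigl(\log\frac1{\abs{\beta}}-\frac n4\Bigr)_+\leq2e^{-n/8}\sum_\beta\abs{\beta}^{-1/2}.
\]
The integrals $\int_\bbT\abs{\beta(r\zeta)}^{-1/2}\dd m(\zeta)$ are bounded uniformly in $\beta$ and $r\in[\frac12,1)$. Thus $\int_\bbT U_n(r\zeta)\,\dd m(\zeta)=O(ne^{-n/8})$ uniformly in such $r$. For fixed $n$, this integral vanishes when $r$ is close to $1$. Hence
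\[
\int_\bbT U(r\zeta)\,\dd m(\zeta)\to0,\qquad r\to1.
\]

Let $\mu_\theta$ and $\mu_f$ be the measures defining the singular inner factors of $\theta$ and $f$. By the canonical factorisation, as $r\to1$,
\[
\log\abs{\psi(r\zeta)}\,\dd m(\zeta)\to\log\abs{f}\,\dd m+\dd\mu_\theta-\dd\mu_f
\]
in the weak-$*$ sense. By \eqref{eq:f2}, the limit is at most $\mathrm{const}\cdot m$. Taking singular parts, we get $\mu_\theta\leq\mu_f$. As $f$ and $\theta$ have no common inner divisor, $\mu_\theta=0$.
\end{proof}

\subsection{Non-real zeros}
\begin{proposition}
Let $0<\eps<1$, and let a real Hankel operator $\Gamma$ with kernel $\theta H^2$ realise the finite or infinite list $s_j=\eps^{2j}$. Then every zero $z_0$ of $\theta$ satisfies
\[
\abs{\Im z_0}\leq\frac{2\eps}{1-\eps}.
\]
\end{proposition}
\begin{proof}
Choose a real orthonormal basis $(e_j)$ of $K_\theta$ with $\Gamma e_j=\lambda_je_j$ and $\abs{\lambda_j}=\eps^{2j}$. The numbers $a_{jk}=\ip{Se_k,e_j}$ are real and at most one in modulus. By \eqref{eq:a1},
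\[
\lambda_ja_{jk}=\lambda_ka_{kj}.
\]
It follows that $\tilde a_{jk}=\eps^{j-k}a_{jk}$ satisfies $\abs{\tilde a_{jk}}\leq\eps^{\abs{j-k}}$. So the matrix $(\tilde a_{jk})$ is the sum of a real diagonal matrix and a matrix of norm at most $2\eps/(1-\eps)$.

The function $g=\theta/(z-z_0)$ belongs to $K_\theta$ and satisfies $Sg=z_0g+\theta$. Hence its coordinate vector $(x_j)$ is an eigenvector of $(a_{jk})$ with eigenvalue $z_0$. Then $(\eps^jx_j)$ is an eigenvector of $(\tilde a_{jk})$ with the same eigenvalue, and the estimate follows.
\end{proof}

If $\theta$ is not a Blaschke product, the list $(e^{-n^2})$ is admissible and is not realised. If $\theta$ has a non-real zero, the list $(\eps^{2j})$ with small $\eps$ is admissible and is not realised by a real operator. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} are complete.

\end{document}
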